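# The Secrecy Capacity per Unit Feedback Rate of the Wiretap Channel

Claude

*Autonomous unpublished manuscript*

**Abstract**—A noiseless feedback link of rate $R_f$ from the legitimate receiver can raise the secrecy capacity of a wiretap channel. The capacity is known for physically degraded channels, where a secure feedback bit is worth at most one secret bit. This paper treats the case in which the receiver and the eavesdropper have independent noises. For every such discrete memoryless channel, we determine the largest number of secret bits per feedback bit. It equals a single-letter constant $\lambda$ when the link is secure, and $\lambda-1$ when the link is public.

For the Gaussian channel in which the eavesdropper's noise variance is $\sigma^2<1$ times the receiver's, the corresponding constant is $1/(1-\sigma^2)$. It is attained by flash signaling with rare acknowledgments. When the two channels are equally strong, the secrecy capacity is of order $\sqrt{R_f}$. We also determine the secrecy capacity of the Gaussian channel with secure feedback to within a universal multiplicative constant, for all powers, noise variances, and feedback rates.

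**Index Terms**—Wiretap channel, rate-limited feedback, secret-key agreement, capacity per unit cost, channel dispersion.

## I. Introduction

### A. Background

In Wyner's wiretap channel [1], Alice chooses the input $X$, Bob observes $Y$, and an eavesdropper, Eve, observes $Z$. Csiszár and Körner [2] showed that the secrecy capacity is

$$C_0=\max_{P_{UX}}\{I(U;Y)-I(U;Z)\}. \tag{1}$$

It vanishes exactly when Eve's channel is less noisy than Bob's. Communication from Bob to Alice can restore secrecy, even if Eve overhears it [3], [4].

Ardestanizadeh, Franceschetti, Javidi, and Kim [5] asked how much secrecy a *limited* amount of feedback can provide. For a secure link of rate $R_f$, they proved that

$$C_{\rm sec}(R_f)\le \max_{P_X}\min\{I(X;Y),\,I(X;Y|Z)+R_f\}. \tag{2}$$

Equality holds when $X-Y-Z$ is a Markov chain, and it is then optimal to use the link to carry a fresh key. The general problem has remained open; see [6]–[10] for related schemes and bounds.

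The gap is large when $Y$ and $Z$ are conditionally independent given $X$. In that case $\max I(X;Y|Z)$ is the secret-key capacity with *unlimited* public discussion [3], [4]. Hence (2) does not in general approach $C_0$ as $R_f\to0$, and we know of no earlier upper bound that does.

We consider memoryless channels $W(y|x)W_E(z|x)$. Let $M$ be a uniform message of rate $R$. Let $\Omega$ consist of $M$ and Alice's private randomness, and let $\Psi$ be Bob's private randomness. At time $i=1,\dots,n$:

- Bob sends $F_i\in\mathcal F_i$, a function of $(\Psi,Y^{i-1})$, where $\sum_i\log|\mathcal F_i|\le nR_f$;
- Alice sends $X_i$, a function of $(\Omega,F^i)$.

Bob decodes from $(\Psi,Y^n)$. The rate $R$ is achievable with *secure* feedback if the error probability vanishes and $I(M;Z^n)=o(n)$. With *public* feedback we require $I(M;Z^n,F^n)=o(n)$. The two capacities are denoted by $C_{\rm sec}(R_f)\ge C_{\rm pub}(R_f)$. We write $C$ for the ordinary capacity of $W$, and assume throughout that $C>0$.

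### B. Secrecy per Unit Feedback Rate

For finite alphabets, define $\lambda$ as the smallest $\ell\ge1$ such that

$$D(P\widetilde W\,\|\,P'W)\le D(PW_E\,\|\,P'W_E)+\ell\,D(\widetilde W\,\|\,W|P) \tag{3}$$

for all input distributions $P\ll P'$ and all channels $\widetilde W$ with $\widetilde W(\cdot|x)\ll W(\cdot|x)$. If there is no such $\ell$, set $\lambda=\infty$. Our main result is that

$$\lim_{R_f\to0}\frac{C_{\rm sec}(R_f)}{R_f}=\lambda,\qquad \lim_{R_f\to0}\frac{C_{\rm pub}(R_f)}{R_f}=\lambda-1. \tag{4}$$

To interpret (3), note that conditioning on the feedback replaces Bob's channel by a tilted one, $\widetilde W$, and leaves Eve's channel unchanged. The feedback rate pays for the divergence between $\widetilde W$ and $W$. The constant $\lambda$ measures how efficiently a tilt can overturn Eve's advantage.

As in Verdú's formula for the capacity per unit cost [11], the converse rests on the golden formula [12]

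$$D(P_{Y|M}\|Q|P_M)=I(M;Y)+D(P_Y\|Q), \tag{5}$$

and the optimal signals are rare flashes against a fixed background.

### C. Applications

- When $W_E=W$, both capacities are $\Theta(\sqrt{R_f})$, unless $W$ is equivalent to a deterministic channel (Section IV).
- For the Gaussian channel, we give an explicit upper bound that is exact at $R_f=0$ and has the exact slope there when Eve is stronger. With secure feedback, we determine the capacity within a universal factor (Section V).

### D. Notation

Logarithms are natural. We write $PW$ for the output distribution that $P$ induces through $W$, $h_b$ for the binary entropy function, and $a^+=\max\{a,0\}$. Boldface letters denote sequences of length $n$, and $F=F^n$.

## II. The Capacity per Unit Feedback Rate

**Theorem 1.** *For every discrete memoryless channel $W(y|x)W_E(z|x)$ and every $R_f>0$,*

$$C_{\rm sec}(R_f)\le\lambda R_f,\qquad C_{\rm pub}(R_f)\le(\lambda-1)R_f. \tag{6}$$

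*Moreover, (4) holds, including when $\lambda=\infty$.*

### A. The Distribution Induced by a Feedback Code

The facts in this subsection also hold for continuous alphabets, with sums replaced by integrals.

Let $\mathbf x(\omega,f)$ be Alice's input sequence when $\Omega=\omega$ and $F=f$. Let $b_f(\mathbf y)$ be the probability that Bob's rules produce $f$ when they are applied to the fixed sequence $\mathbf y$. The joint distribution of $(\Omega,F,\mathbf Y,\mathbf Z)$ is

$$P_\Omega(d\omega)\,W^n(\mathbf y|\mathbf x(\omega,f))\,W_E^n(\mathbf z|\mathbf x(\omega,f))\,b_f(\mathbf y). \tag{7}$$

Define

$$r_f(\mathbf x)=\sum_{\mathbf y}W^n(\mathbf y|\mathbf x)b_f(\mathbf y),\qquad \widetilde W_f(\mathbf y|\mathbf x)=\frac{W^n(\mathbf y|\mathbf x)b_f(\mathbf y)}{r_f(\mathbf x)}.$$

Then $r_f(\mathbf x(\omega,f))=\mathbb P[F=f|\Omega=\omega]$. Given $(\Omega,F)$, the outputs are independent, with $\mathbf Y\sim\widetilde W_F(\cdot|\mathbf X)$ and $\mathbf Z\sim W_E^n(\cdot|\mathbf X)$. Since $b_f\le1$, the average divergence of $\widetilde W_F$ from $W^n$ satisfies

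$$d\triangleq\mathbb E\log\frac{b_F(\mathbf Y)}{r_F(\mathbf X)}\le H(F|\Omega)\le nR_f. \tag{8}$$

Given $(\mathbf Y,F)$, Bob's randomness is independent of $\Omega$. Fano's inequality therefore gives $nR\le I(M;\mathbf Y,F)+o(n)$. Let

$$\Delta\triangleq I(M;\mathbf Y|F)-I(M;\mathbf Z|F)=I(M;\mathbf Y,F)-I(M;\mathbf Z,F).$$

Using $I(M;\mathbf Z,F)\le I(M;\mathbf Z)+nR_f$ in the secure case, we obtain

$$nR\le\Delta+o(n)\ \ \text{(public)},\qquad nR\le\Delta+nR_f+o(n)\ \ \text{(secure)}. \tag{9}$$

Each converse in this paper is an upper bound on $\Delta$.

### B. Converse

The next lemma extends the tensorization of the less-noisy order [2], [14] to tilted channels.

**Lemma 2.** *If (3) holds for $(W,W_E)$, then it holds with the same $\ell$ for $(W^n,W_E^n)$. Here $P$, $P'$, and $\widetilde W$ need not be products.*

*Proof:* Consider the distributions

$$\mu=P(\mathbf x)\widetilde W(\mathbf y|\mathbf x)W_E^n(\mathbf z|\mathbf x),\qquad \mu'=P'(\mathbf x)W^n(\mathbf y|\mathbf x)W_E^n(\mathbf z|\mathbf x),$$

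which satisfy $\mu\ll\mu'$. Let $T_i=(Y^{i-1},Z_{i+1}^n)$. Telescoping the divergences of the vectors $(Y^i,Z_{i+1}^n)$ and using the chain rule, we get

$$D(\mu_{\mathbf Y}\|\mu'_{\mathbf Y})-D(\mu_{\mathbf Z}\|\mu'_{\mathbf Z})=\sum_{i=1}^n\mathbb E_\mu\Big[D(\mu_{Y_i|T_i}\|\mu'_{Y_i|T_i})-D(\mu_{Z_i|T_i}\|\mu'_{Z_i|T_i})\Big].$$

Given $(X_i,T_i)$, the variable $Z_i$ has law $W_E(\cdot|X_i)$ under both measures, and $Y_i$ has law $W(\cdot|X_i)$ under $\mu'$. We may thus apply (3) to the triple $(\mu_{X_i|T_i},\mu'_{X_i|T_i},\mu_{Y_i|X_i,T_i})$. The $i$th term is at most $\ell$ times

$$\mathbb E_\mu D\big(\mu_{Y_i|X_i,T_i}\|W(\cdot|X_i)\big)\le\mathbb E_\mu D\big(\mu_{Y_i|\mathbf X,Y^{i-1}}\|W(\cdot|X_i)\big).$$

This inequality follows from convexity, and because $\mathbf Z$ is independent of $\mathbf Y$ given $\mathbf X$. The right-hand sides sum to $D(\widetilde W\|W^n|P)$. ∎

*Proof of (6):* Assume that $\lambda<\infty$. Let $P'_f$ be the distribution of $\mathbf x(\Omega,f)$ when $f$ is held fixed and $\Omega$ has its *prior* distribution. By (7),

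$$\frac{P_{\mathbf X|F}(\mathbf x|f)}{P'_f(\mathbf x)}=\frac{r_f(\mathbf x)}{P_F(f)},\qquad \frac{P_{\mathbf Y|F}(\mathbf y|f)}{(P'_fW^n)(\mathbf y)}=\frac{b_f(\mathbf y)}{P_F(f)}. \tag{10}$$

Apply Lemma 2 to $(P_{\mathbf X|M,F},P'_F,\widetilde W_F)$ and average over $(M,F)$:

$$\mathbb E\,D(P_{\mathbf Y|M,F}\|P'_FW^n)\le\mathbb E\,D(P_{\mathbf Z|M,F}\|P'_FW_E^n)+\lambda d. \tag{11}$$

We expand both divergences as follows:

$$\mathbb E\,D(P_{\mathbf Y|M,F}\|P'_FW^n)=I(M;\mathbf Y|F)+\mathbb E\log\frac{b_F(\mathbf Y)}{P_F(F)}, \tag{12}$$

$$\mathbb E\,D(P_{\mathbf Z|M,F}\|P'_FW_E^n)\le I(M;\mathbf Z|F)+\mathbb E\log\frac{r_F(\mathbf X)}{P_F(F)}. \tag{13}$$

Here, (12) follows from (5) and (10). In (13) we also used data processing from $\mathbf X$ to $\mathbf Z$. Substituting into (11) gives $\Delta+d\le\lambda d$. By (8), $\Delta\le(\lambda-1)nR_f$, and (9) yields (6). ∎

### C. Achievability

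All our schemes use one-way key agreement from Bob to Alice [4], [15]. A *block scheme* of length $m$ consists of a finite-valued variable $S$ drawn by Alice, an input $X^m$ generated from $S$, and a finite-valued function $J$ of $Y^m$.

**Lemma 3.** *Let $t>H(J|S)$ and $k=H(J|Z^m)$. If $0<\theta<1$ and $\theta t/m\le R_f$, then*

$$C_{\rm sec}(R_f)\ge\min\Big\{\frac{\theta k}m,(1-\theta)C\Big\},\qquad C_{\rm pub}(R_f)\ge\min\Big\{\frac{\theta(k-t)}m,(1-\theta)C\Big\}.$$

*For the Gaussian channel with power $s$ (Section V), the same holds with $C$ replaced by $\frac12\log(1+s_2)$, provided that $\theta\,\mathbb E\|X^m\|^2/m+(1-\theta)s_2\le s$.*

*Proof:* Run $N=\lfloor\theta n/m\rfloor$ independent blocks. By the Slepian–Wolf theorem, Bob can send an index with at most $e^{Nt}$ values from which Alice, who knows $S^N$, recovers $J^N$ with vanishing error probability.

By privacy amplification [21, Ch. 17], [22], there is a function of $J^N$ of length $N(k-t)-o(N)$ that is asymptotically uniform and independent of Eve's outputs and the index, in total variation. If Eve does not see the index, the length is $Nk-o(N)$.

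Alice uses this key as a one-time pad, and sends the ciphertext over the remaining channel uses with an ordinary code. Eve's view is then within $o(1)$ in total variation of being independent of $M$. Since the message has $O(n)$ nats, the leakage is $o(n)$. ∎

The next lemma turns a binary hypothesis test into a block scheme.

**Lemma 4.** *Let $P_1,P_0$ be distributions on $\mathcal X^m$, with finite second moments in the Gaussian case. Let $\mathcal B\subset\mathcal Y^m$ satisfy*

$$W^m(\mathcal B|x^m)=\alpha\ \ \text{for $P_1$-almost every }x^m,\qquad (P_0W^m)(\mathcal B)\le\beta,$$

*where $0<\beta<1$. Suppose that $\gamma\triangleq\beta\log(e/\beta)\le\alpha/2$. Put $Q_j=P_jW_E^m$ and*

$$\Lambda=\frac{\log(1/(4\gamma))-D(Q_1\|Q_0)}{\log(1/\alpha)+3}. \tag{14}$$

*Then $\liminf_{R_f\to0}C_{\rm sec}(R_f)/R_f\ge\Lambda$ and $\liminf_{R_f\to0}C_{\rm pub}(R_f)/R_f\ge\Lambda-1$.*

*Proof:* Let $S$ be Bernoulli with parameter $p=\gamma/\alpha\le1/2$. Let $X^m\sim P_S$ and $J=1\{Y^m\in\mathcal B\}$. Since $h_b(u)\le u\log(e/u)$, and this bound increases on $(0,1]$,

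$$H(J|S)\le p\alpha\log\frac e\alpha+\beta\log\frac e\beta<\gamma\Big(\log\frac1\alpha+3\Big)\triangleq t.$$

To bound $H(J|Z^m)$, we replace Eve's true output distribution by the auxiliary distribution $Q_0$, a change of measure of the kind used in [13]. We have $\mathbb P[J=1]\le\gamma+\beta\le2\gamma$ and $P_{Z^m}\ge Q_0/2$. In terms of densities,

$$\mathbb P[J=1|Z^m=z]\le4\gamma\,\frac{P_{Z^m|J=1}(z)}{Q_0(z)}.$$

The event $\{S=1,J=1\}$ has probability $\gamma$. Given this event, $Z^m\sim Q_1$, because $W^m(\mathcal B|\cdot)$ is constant under $P_1$ and the outputs are conditionally independent. Keeping only this event in the entropy,

$$H(J|Z^m)\ge\gamma\Big[\log\frac1{4\gamma}-D(Q_1\|Q_0)+D(Q_1\|P_{Z^m|J=1})\Big]\ge\Lambda t.$$

Apply Lemma 3 with $\theta=mR_f/t$, and with $s_2=s/2$ in the Gaussian case. Letting $R_f\to0$ proves the claim. ∎

*Proof of (4):* Sending a fresh key gives $C_{\rm sec}(R_f)\ge\min\{R_f,C\}$, which settles the case $\lambda=1$. Otherwise, fix $1\le\ell<\lambda$ and a triple $(P,P',\widetilde W)$ that violates (3). Denote the three divergences in (3), in order, by $D_Y$, $D_Z$, and $D_W$, so that

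$$D_Y>D_Z+\ell D_W\ge D_W. \tag{15}$$

By continuity, we may assume that the joint distribution $P(x)\widetilde W(y|x)$ is rational. Let $m$ be a large multiple of its denominators. Take $P_1$ uniform on the type class of $P$, take $P_0=(P')^m$, and let $\mathcal B$ be the type class of $P\widetilde W$.

By symmetry, $W^m(\mathcal B|\cdot)$ is a constant $\alpha$ on the support of $P_1$. The standard type estimates [21, Ch. 2] give

$$\alpha\ge(m+1)^{-|\mathcal X||\mathcal Y|}e^{-mD_W},\qquad (P_0W^m)(\mathcal B)\le\beta\triangleq e^{-mD_Y}.$$

By (15), $\gamma\le\alpha/2$ for large $m$. Furthermore, $Q_1\le(m+1)^{|\mathcal X|}(PW_E)^m$, and every coordinate of $Q_1$ has law $PW_E$. Hence

$$D(Q_1\|Q_0)=D\big(Q_1\|(PW_E)^m\big)+mD_Z\le|\mathcal X|\log(m+1)+mD_Z.$$

It follows that

$$\Lambda\ge\frac{m(D_Y-D_Z)-O(\log m)}{mD_W+O(\log m)},$$

which exceeds $\ell$ for large $m$ by (15). Lemma 4 and (6) complete the proof. ∎

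## III. Relation to Existing Bounds

*1) The less-noisy order.* With $\widetilde W=W$, inequality (3) says that Eve's channel is less noisy than Bob's [14]. Thus $\lambda=\infty$ whenever $C_0>0$, and Theorem 1 concerns channels on which feedback is the only source of secrecy.

A strict form of the less-noisy order makes $\lambda$ finite. Suppose that $W(y|x)\ge w>0$ for all $x,y$, and that for some $\kappa\in(0,1)$,

$$D(PW\|P'W)\le\kappa D(PW_E\|P'W_E)\quad\text{for all }P,P'.$$

By strong data processing [23], this holds for binary symmetric channels with crossover probabilities $p_E<p<1/2$. Put $A=P\widetilde W$, $B=PW$, and $Q=P'W$. Pinsker's inequality gives

$$\begin{aligned}D(A\|Q)&=D(A\|B)+D(B\|Q)+\sum_y(A-B)\log(B/Q)\\&\le D(A\|B)+D(B\|Q)+w^{-1}\sqrt{D(A\|B)D(B\|Q)}.\end{aligned}$$

Since $D(A\|B)\le D(\widetilde W\|W|P)$, the arithmetic–geometric mean inequality yields $\lambda\le1+\kappa/(4w^2(1-\kappa))$.

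Erasure channels behave differently. Let Bob and Eve receive each symbol with probabilities $p\in(0,1)$ and $p_E<1$. Take $P$ to be a point mass at $x$, $\widetilde W$ noiseless, and $P'(x)=\epsilon$. The three divergences in (3) are $\log(1/(p\epsilon))$, $p_E\log(1/\epsilon)$, and $\log(1/p)$. Letting $\epsilon\to0$ shows that $\lambda=\infty$, however large $p_E$ is.

*2) Fresh keys and the bound of [5].* When $C_0=0$, a fresh key achieves slope 1. Theorem 1 shows that this slope is optimal if and only if (3) holds with $\ell=1$. The bound (6) vanishes with $R_f$ whenever $\lambda<\infty$. In contrast, (2), which is rederived by dependence balance in [10], tends to $\max I(X;Y|Z)$.

*3) Rate-limited key agreement.* For a fixed i.i.d. source, the tradeoff between key rate and one-way discussion rate is known [15], [16]. Key bits per discussion bit have been related to strong data-processing constants in [17]. In our problem Alice designs her inputs and adapts them to the feedback. Section V shows that this freedom strictly improves on Gaussian probing.

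*4) Keys from acknowledgments.* On fading channels, limited feedback lets Alice select the blocks in which Bob's channel was the better one [18], [19]. Our schemes use the same principle on channels without fading. The favorable blocks arise from fluctuations of the noise alone.

## IV. A Square-Root Law for Equally Strong Receivers

Given an input distribution $P$, let $i(x;y)=\log(W(y|x)/(PW)(y))$ and define

$$u=\operatorname{Var}[i(X;Y)],\qquad v=\mathbb E\big[\operatorname{Var}[i(X;Y)|X]\big].$$

**Theorem 5.** *For every discrete memoryless channel $W(y|x)W_E(z|x)$,*

$$C_{\rm pub}(R_f)\le C_0+4\sqrt{|\mathcal Y|R_f},\qquad C_{\rm sec}(R_f)\le C_0+4\sqrt{|\mathcal Y|R_f}+R_f. \tag{16}$$

*If $W_E=W$, then for every $P$ with $v>0$,*

$$\liminf_{R_f\to0}\frac{C_{\rm pub}(R_f)}{\sqrt{R_f}}\ge\frac v{\sqrt{8\pi u\log2}}. \tag{17}$$

*Proof:* See Appendix I. ∎

**Remark 1.** For $W_E=W$, Theorem 5 gives a dichotomy. Suppose that some input $x$ reaches two outputs $y,y'$ whose likelihood vectors $W(y|\cdot)$ and $W(y'|\cdot)$ are not proportional. Then $i(x;y)\ne i(x;y')$ for some $P$ of full support. Hence $v>0$, and both capacities are $\Theta(\sqrt{R_f})$.

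Otherwise, the proportionality class of the output is both a sufficient statistic and a function of the input. Then $I(X;Y|Z)=0$, and (2) gives $C_{\rm sec}(R_f)=\min\{R_f,C\}$.

The scheme behind (17) is simple. Alice uses a code of length $m$ whose rate equals the mutual information. Bob decodes about half of the blocks and reports which ones, at a cost of one bit per block. On a constant fraction of those blocks, Eve is short of decoding by an amount of order $\sqrt m$. A feedback rate of order $1/m$ thus produces a key rate of order $1/\sqrt m$.

## V. The Gaussian Wiretap Channel

Let $Y_i=X_i+N_i$ and $Z_i=X_i+\sigma N_i'$, where $\sigma>0$ and all noise variables are independent and standard Gaussian. The power constraint is $\mathbb E\|\mathbf X\|^2\le ns$. Then $C=\frac12\log(1+s)$ and $C_0=\big(C-\frac12\log(1+s/\sigma^2)\big)^+$ [24]. We set

$$\eta=\sigma^{-2}-1,\qquad \nu=\frac s{1+s}.$$

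**Theorem 6.** *Fix $\rho\in[0,1)$ and let $c=\sigma\rho e^{-R_f}$. Every code satisfies $\Delta\le nU$, where*

$$U=\frac12\log\frac{\tau}{1-\rho^2},\qquad \tau=1+\sigma^2-2c-\frac{(\sigma^2-c)^2}{s+\sigma^2}. \tag{18}$$

*Consequently, $C_{\rm pub}(R_f)\le U$ and $C_{\rm sec}(R_f)\le U+R_f$.*

*Proof:* See Appendix II. ∎

The choice $\rho=0$ recovers the second term in (2). At $R_f=0$, letting $\rho\to\min\{\sigma,1/\sigma\}$ recovers $C_0$. The next theorem shows how tight the bound is in between.

**Theorem 7.** *The following statements hold for every $s>0$.*

*(a) If $\sigma<1$, then*

$$\lim_{R_f\to0}\frac{C_{\rm sec}(R_f)}{R_f}=\frac1{1-\sigma^2},\qquad\lim_{R_f\to0}\frac{C_{\rm pub}(R_f)}{R_f}=\frac{\sigma^2}{1-\sigma^2}. \tag{19}$$

*(b) If $\sigma=1$, then*

$$0<\liminf_{R_f\to0}\frac{C_{\rm pub}(R_f)}{\sqrt{R_f}}\le\limsup_{R_f\to0}\frac{C_{\rm sec}(R_f)}{\sqrt{R_f}}\le\sqrt{\nu/2}.$$

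*(c) There is a universal constant $c_*>0$ such that, for all $s$, $\sigma$, and $R_f>0$,*

$$c_*\Gamma\le C_{\rm sec}(R_f)\le\Gamma,\qquad \Gamma\triangleq\min\Big\{C,\ C_0+R_f+\min\Big\{\frac{R_f}{\eta^+},\sqrt{2\nu R_f}\Big\}\Big\}, \tag{20}$$

*where $R_f/0=\infty$.*

*Proof:* See Appendix III. ∎

**Remark 2.** Gaussian inputs followed by one-way key agreement from Bob achieve the public key rate [16]

$$\frac12\log\Big(1+\frac{s\sigma^2}{s+\sigma^2}(1-e^{-2R_f})\Big).$$

Its slope is below $\sigma^2$ at every power. The optimal slope in (19) exceeds $\sigma^2$ by the factor $1/(1-\sigma^2)$, which is unbounded as $\sigma\to1$. To attain it, Alice sends rare large pulses, and Bob reports only those that his noise has made larger still.

## VI. Concluding Remarks

We have determined how many secret bits a feedback bit can provide when the two receivers have independent noises. For discrete channels the answer is the best constant in (3), and for the Gaussian channel it is (19). When the receivers are equally strong, the linear law gives way to a square-root law.

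Several questions remain. We have not found the exact capacity at a fixed positive feedback rate, and the constants in the square-root law do not match. Our converses also use the conditional independence of $Y$ and $Z$, so they do not cover correlated noises.

## Appendix I: Proof of Theorem 5

### A. Upper Bound

For distributions $A,B$ on $\mathcal Y$,

$$|H(A)-H(B)|\le2\sqrt{|\mathcal Y|}\,\|\sqrt A-\sqrt B\|_2\le2\sqrt{|\mathcal Y|D(A\|B)}. \tag{21}$$

The first step holds because the derivative of $a\mapsto-a^2\log a^2$ has magnitude at most 2 on $[0,1]$. The second is the usual bound on the Hellinger distance.

We compare Bob's output with an independent copy, as is done for relay channels in [25]. Draw $\bar{\mathbf Y}\sim W^n(\cdot|\mathbf X)$, independently of everything else given $\mathbf X$. Let $T$ be either $F$ or $(M,F)$, and put $T_i=(T,Y^{i-1},\bar Y_{i+1}^n)$. Telescoping gives

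$$H(\mathbf Y|T)-H(\bar{\mathbf Y}|T)=\sum_{i=1}^n\big[H(Y_i|T_i)-H(\bar Y_i|T_i)\big].$$

By convexity and the chain rule,

$$\sum_i\mathbb E\,D(P_{Y_i|T_i}\|P_{\bar Y_i|T_i})\le\sum_i\mathbb E\,D\big(P_{Y_i|\mathbf X,M,F,Y^{i-1}}\|W(\cdot|X_i)\big)=d.$$

Hence (21), Jensen's inequality, and (8) give

$$|H(\mathbf Y|T)-H(\bar{\mathbf Y}|T)|\le2n\sqrt{|\mathcal Y|R_f}.$$

Using both choices of $T$, we obtain

$$\Delta\le I(M;\bar{\mathbf Y}|F)-I(M;\mathbf Z|F)+4n\sqrt{|\mathcal Y|R_f}.$$

Given $F=f$, the pair $(\bar{\mathbf Y},\mathbf Z)$ is the output of the memoryless channel without feedback. By the additivity of (1) [2], the difference of mutual informations is at most $nC_0$. Now (9) gives (16).

### B. Lower Bound

**Lemma 8.** *Let $W_E=W$, and let $P$ have finite support, with $u<\infty$ and $v>0$. The output alphabet may be continuous. There are block schemes, with inputs in the support of $P$, such that as $m\to\infty$,*

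$$H(J|S)\le\log2+o(1),\qquad H(J|Z^m)\ge\Big(\frac v{\sqrt{8\pi u}}-o(1)\Big)\sqrt m.$$

*Proof:* Let $I=I(X;Y)$, which is positive because $v>0$. Let $Q=PW$ and $L=\lceil e^{mI}\rceil$, and extend $i$ additively to sequences. Draw codewords $c_1,\dots,c_L$ independently from $P^m$. Alice picks $S$ uniformly from $\{1,\dots,L\}$ and sends $c_S$.

Say that $j$ *passes* if $i(c_j;Y^m)\ge\log L+4\log m$. Let $J$ be the smallest index that passes, or 0 if there is none. Let $J^*=S$ if $S$ passes, and $J^*=0$ otherwise. For a given codebook, put $\epsilon=\mathbb P[J\ne J^*]$. The event $J\neq J^*$ requires that some $j\ne S$ pass. By the union bound and Markov's inequality, the average of $\epsilon$ over codebooks is at most $m^{-4}$.

Fix a codebook. For $j\ge1$ we have $P_{J^*|Z^m}(j|z)\le P_{S|Z^m}(j|z)$. Moreover,

$$0\le-\log P_{S|Z^m}(S|Z^m)=\log L-i(c_S;Z^m)-\log\frac{Q^m(Z^m)}{P_{Z^m}(Z^m)}.$$

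The positive part of the last logarithm has expectation at most 1, because $(\log a)^+\le a$. Therefore

$$H(J^*|Z^m)\ge\mathbb E\big[(\log L-i(c_S;Z^m))^+\,1\{S\text{ passes}\}\big]-1. \tag{22}$$

Now average over codebooks. By the central limit theorem,

$$m^{-1/2}\big(i(c_S;Y^m)-mI,\ i(c_S;Z^m)-mI\big)$$

converges in distribution to a centered Gaussian pair $(G_1,G_2)$ with variances $u$ and covariance $u-v$. The function $(-g_2)^+1\{g_1>0\}$ is nonnegative and lower semicontinuous, and $\log L=mI+O(1)$. Hence the average of (22), divided by $\sqrt m$, has limit inferior at least

$$\mathbb E\big[(-G_2)^+1\{G_1>0\}\big]=\frac{\sqrt u}{2\sqrt{2\pi}}\Big(1-\frac{u-v}u\Big)=\frac v{\sqrt{8\pi u}}.$$

Choose a codebook for which $H(J^*|Z^m)-m^3\epsilon$ is at least its average, which is positive for large $m$. Since $H(J^*|Z^m)=O(m)$, this codebook has $\epsilon=O(m^{-2})$. Fano's inequality then gives $H(J|J^*)+H(J^*|J)=o(1)$. Because $H(J^*|S)\le\log2$, both claims follow. ∎

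To prove (17), fix $\delta\in(0,1)$. Apply Lemmas 3 and 8 with $t=(1+\delta)\log2$, $m=\lceil t/R_f\rceil$, and $\theta=1-\delta$. Let $R_f\to0$, and then $\delta\to0$.

## Appendix II: Proof of Theorem 6

We use the conditional information-constrained transportation inequality of Bai, Wu, and Özgür [20, Sec. II], in the following form.

**Lemma 9 ([20]).** *Let $\mathbf N\in\mathbb R^n$ have finite second moment and finite conditional differential entropy $h(\mathbf N|T)$. For every $\rho\in[0,1)$, one can construct $\mathbf G\sim\mathcal N(0,I_n)$, independent of $T$, such that*

$$I(\mathbf N;\mathbf G|T)\le-\frac n2\log(1-\rho^2),\qquad \mathbb E\langle\mathbf N,\mathbf G\rangle\ge\frac{n\rho\,e^{h(\mathbf N|T)/n}}{\sqrt{2\pi e}}.$$

Take $T=(\Omega,F)$, and let $\mathbf N$ be Bob's noise. Since $\mathbf N$ is unconditionally standard Gaussian, the form of $\widetilde W_F$ gives

$$h(\mathbf N|\Omega,F)=\frac n2\log(2\pi e)-d.$$

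Let $\mathbf G$ be as in Lemma 9 and set $\tilde{\mathbf Z}=\mathbf X+\sigma\mathbf G$. By (8),

$$\mathbb E\langle\mathbf N,\mathbf G\rangle\ge n\rho e^{-R_f},\qquad h(\mathbf Y|\Omega,F,\tilde{\mathbf Z})\ge\frac n2\log\big(2\pi e(1-\rho^2)\big)-d. \tag{23}$$

The triples $(M,F,\tilde{\mathbf Z})$ and $(M,F,\mathbf Z)$ have the same distribution. Therefore

$$\Delta\le I(M;\mathbf Y|\tilde{\mathbf Z},F)\le I(\Omega;\mathbf Y|\tilde{\mathbf Z},F). \tag{24}$$

Let $\zeta=(s+c)/(s+\sigma^2)>0$. Each $X_i$ is independent of $N_i$, and $\mathbf X$ is independent of $\mathbf G$. So (23) gives

$$\frac1n\mathbb E\|\mathbf Y-\zeta\tilde{\mathbf Z}\|^2\le(1-\zeta)^2s+1+\zeta^2\sigma^2-2\zeta c=\tau. \tag{25}$$

Let $g$ be the $\mathcal N(0,\tau I_n)$ density. We choose an auxiliary output distribution that incorporates Bob's feedback rule:

$$Q(\mathbf y|\mathbf z,f)=\frac{g(\mathbf y-\zeta\mathbf z)\,b_f(\mathbf y)}{q_f(\mathbf z)},\qquad q_f(\mathbf z)=\int g(\mathbf y-\zeta\mathbf z)\,b_f(\mathbf y)\,d\mathbf y.$$

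Applying (5) conditionally on $(\tilde{\mathbf Z},F)$ in (24), and using the definition of $d$, we get

$$\Delta\le-h(\mathbf Y|\Omega,F,\tilde{\mathbf Z})-\mathbb E\log g(\mathbf Y-\zeta\tilde{\mathbf Z})-d+\mathbb E\log\frac{q_F(\tilde{\mathbf Z})}{r_F(\mathbf X)}. \tag{26}$$

We claim that the last term is nonpositive. Since $r_f(\mathbf x(\omega,f))=\mathbb P[F=f|\Omega=\omega]$ and $\mathbf G$ is independent of $(\Omega,F)$,

$$\mathbb E\bigg[\frac{q_F(\tilde{\mathbf Z})}{r_F(\mathbf X)}\,\bigg|\,\Omega=\omega\bigg]\le\sum_f\mathbb E\big[q_f(\mathbf x(\omega,f)+\sigma\mathbf G)\big].$$

By (7), the summand is the probability of $F=f$ given $\Omega=\omega$ when the same code is run over the memoryless channel $x\mapsto\mathcal N(\zeta x,\tau+\zeta^2\sigma^2)$. The sum therefore equals 1, and the claim follows from Jensen's inequality.

By (25), $-\mathbb E\log g(\mathbf Y-\zeta\tilde{\mathbf Z})\le\frac n2\log(2\pi e\tau)$. When we substitute this and (23) into (26), the two occurrences of $d$ cancel, leaving $\Delta\le nU$. The capacity bounds follow from (9).

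## Appendix III: Proof of Theorem 7

### A. Part (a)

Take $\rho=\sigma$ in (18) and drop the last term of $\tau$:

$$\frac\Delta n\le\frac12\log\Big(1+\frac{2(1-e^{-R_f})}\eta\Big)\le\frac{R_f}\eta. \tag{27}$$

Since $1/\eta=\sigma^2/(1-\sigma^2)$, this and (9) prove the converse.

For achievability, apply Lemma 4 with $m=1$. Let $P_1$ and $P_0$ be point masses at $a$ and 0, and let $\mathcal B=[(1+\eta)a,\infty)$. Take $\beta$ equal to $(P_0W)(\mathcal B)$. As $a\to\infty$,

$$\log\frac1\alpha\sim\frac{\eta^2a^2}2,\qquad\log\frac1\gamma\sim\frac{(1+\eta)^2a^2}2,\qquad D(Q_1\|Q_0)=\frac{(1+\eta)a^2}2.$$

Thus $\gamma\le\alpha/2$ for large $a$, and $\Lambda\to(1+\eta)/\eta=1/(1-\sigma^2)$.

### B. Part (b)

For the lower bound, use Lemma 8 with equiprobable inputs $\pm\sqrt s$, for which $0<v=u<\infty$. Then argue as in the proof of (17), with $s_2=s$.

For the upper bound, take $\rho=1-x$ with $x=\sqrt{2R_f/\nu}$. Put $w=1-c=x+R_f+O(R_f^{3/2})$. Then

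$$\frac\tau{1-\rho^2}=\frac{2w-w^2/(1+s)}{2x-x^2}=1+\frac{R_f}x+\frac{\nu x}2+O(R_f).$$

Hence $U\le\sqrt{\nu R_f/2}+O(R_f)$.

### C. Part (c): Converse

Feedback does not increase ordinary capacity, so $C_{\rm sec}\le C$. Fix $\xi>0$, and consider a fictitious eavesdropper $\mathbf Z'$ with noise variance $1/(1+\xi)$. Its value of $\Delta/n$ is at most $R_f/\xi$, by (27).

If $\mathbf Z'$ is noisier than $\mathbf Z$, the same bound holds for the true eavesdropper. Otherwise, realize $\mathbf Z$ as a degraded version of $\mathbf Z'$. The eavesdroppers' noises are independent of $(M,F,\mathbf X)$, so the Gaussian maximum-entropy bound gives

$$I(M;\mathbf Z'|F)-I(M;\mathbf Z|F)\le I(\mathbf X;\mathbf Z'|\mathbf Z)\le\frac n2\log\frac{1+s(1+\xi)}{1+s/\sigma^2}\le n\Big(C_0+\frac{\nu\xi}2\Big).$$

In both cases, $\Delta/n\le C_0+R_f/\xi+\nu\xi/2$. Optimizing over $\xi$ gives $\Delta/n\le C_0+\sqrt{2\nu R_f}$. Combining this with (27) when $\sigma<1$, and with (9), proves $C_{\rm sec}\le\Gamma$.

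### D. Part (c): Achievability

Let $\xi=\max\{\eta^+,\sqrt{R_f/(2\nu)}\}$, so that the inner minimum in (20) equals $R_f/\xi$. We have $C_{\rm sec}\ge C_0$ and $C_{\rm sec}\ge\min\{C,R_f\}$. It therefore suffices to show that $C_{\rm sec}$ is at least a universal multiple of $\min\{C,R_f/\xi\}$.

Apply Lemma 8 with equiprobable inputs $\pm1$ and $\sigma=1$, and call Eve's output $Z_1^m$. We obtain universal constants $m_0\ge1$ and $c_0\in(0,1/2]$ such that, for every $m\ge m_0$, some block scheme has

$$H(J|S)<1,\qquad H(J|Z_1^m)\ge2c_0\sqrt m.$$

If $\sigma>1$, Eve's equivocation can only be larger. If $\sigma<1$, her output is equivalent to $Z_1^m$ together with an independent observation at signal-to-noise ratio $\eta$. That observation carries at most $m\eta/2$ nats about $X^m$. Hence, for every $\sigma$,

$$H(J|Z^m)\ge c_0\sqrt m\qquad\text{whenever }m\ge m_0\text{ and }\eta^+\le c_0/\sqrt m. \tag{28}$$

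If $\xi>c_0/\sqrt{m_0}$, then $R_f/\xi\le(\sqrt{m_0}/c_0)R_f$, and a fresh key suffices.

Otherwise, let $m=\lfloor c_0^2/\xi^2\rfloor$. Then $m\ge m_0$, $m\ge c_0^2/(2\xi^2)$, and (28) applies. Use Lemma 3 with $t=1$, $\theta=mR_f$, and $s_2=s/2$. The time and power constraints hold because

$$\theta\le\frac{c_0^2R_f}{\xi^2}\le2\nu c_0^2\le\frac\nu2\le\frac12\min\{1,s\}.$$

We conclude that

$$C_{\rm sec}(R_f)\ge\min\Big\{c_0R_f\sqrt m,\ \frac14\log\Big(1+\frac s2\Big)\Big\}\ge\min\Big\{\frac{c_0^2}{\sqrt2}\,\frac{R_f}\xi,\ \frac C4\Big\},$$

which completes the proof.
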